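\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

\newcommand{\Spc}{\mathcal S}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Shv}{Sh}
\DeclareMathOperator{\Shape}{Shape}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title{Products with a compact factor in shape theory}
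\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the movable compacta $X$ for which $X\times Y$ is a product in the shape category for every space $Y$. This happens precisely when the double mapping cylinder of every map from $X$ to a compact polyhedron is an FANR, and it can be tested on one locally finite graph. The Hawaiian earring fails the test, which answers a question of Kodama from 1977. We also construct two compact Hausdorff spaces of the same shape whose products with a polyhedron have different shapes. In particular, shape and strong shape classify compact Hausdorff spaces differently.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Products in shape theory}
The cartesian product of two topological spaces is their product in the homotopy category. Keesling~\cite{Kee} found that this can fail in the shape category, although it is true when both factors are compact Hausdorff. The case of exactly one compact factor has been harder to understand.

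By a \emph{compactum} we mean a compact metrisable space. It is an \emph{FANR} if it is shape dominated by a compact polyhedron. Kodama~\cite{Kod77,Kod78} proved that $X\times Y$ is a product in the shape category when $X$ is an FANR and $Y$ is paracompact. He asked whether the same holds when $X$ is a \emph{movable} compactum and $Y$ is metrisable. Dydak and Marde\v{s}i\'c~\cite{DM} showed that some hypothesis on $X$ is needed, but their example, the dyadic solenoid, is not movable. Marde\v{s}i\'c reduced the problem to polyhedral $Y$~\cite{Mar04} and related it to phantom maps~\cite{Mar14}. To our knowledge it has remained open, even for his test case of the Hawaiian earring and a countable wedge of circles.

One can also ask whether the shape of $X\times Y$ is at least \emph{determined} by the shapes of the factors. For compact Hausdorff $X$, it is determined by the shape of $Y$ and the \emph{strong} shape of $X$~\cite{Mar09}. This gives a positive answer for compacta, because compacta of the same shape have the same strong shape (see~\cite[Theorem~9.19]{Mar00} or~\cite[\S~2]{Mel}). That argument does not cover non-metrisable $X$.

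\subsection*{Compactness over a base}
We use proper base change, in the form given by Martini and Wolf~\cite{MW}. They prove that a morphism of $\infty$-topoi satisfies proper base change exactly when its direct image commutes with filtered colimits \emph{internal to the base}. A colimit of this kind appears for the projection $X\times Y\to Y$. If $X$ is the limit of compact polyhedra $X_n$, the direct image of a constant sheaf $K$ is the colimit of the constant sheaves $\Map(X_n,K)$, formed among sheaves on $Y$. Thus a map $X\times Y\to K$ is defined at a finite stage $n$ locally on $Y$, but perhaps not globally. For movable $X$, we show that this discrepancy is the only obstruction in Kodama's problem, and that shape morphisms always detect it.

The base change formula that we use is not new. For compact Hausdorff spaces it follows from Lurie's work~\cite[\S~7.3]{HTT}, and on homotopy classes it amounts to the exponential law. Hoyois~\cite{Hoy} and Lehner~\cite{Leh} use it to prove K\"unneth theorems. For a compact factor, Lehner's theorem identifies the shape of a product with the product of the shapes if that factor has constant shape or the other has pro-compact shape.

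\subsection*{Main results}
Let $R$ be the locally finite graph obtained by attaching a circle to $[0,\infty)$ at each positive integer. It is metrisable and homotopy equivalent to a countable wedge of circles. Our first result answers Kodama's question in the negative.

\begin{introthm}\label{thm:A}
Let $X$ be a movable compactum for which $\bigoplus_q\check H^q(X;\Z)$ is not finitely generated, such as the Hawaiian earring. Then $X\times R$, with its two projections, is a product neither in the shape category nor in the strong shape category.
\end{introthm}

We deduce this from a complete description of the movable compacta for which Kodama's conclusion holds. We write $\Pi$ for the shape of an $\infty$-topos.

\begin{introthm}\label{thm:B}
For a movable compactum $X$, the following are equivalent:
\begin{enumerate}
\item $X\times Y$ is a product in the shape category for every topological space $Y$;
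\item $X\times R$ is a product in the shape category;
\item $X\times R$ is a product in the strong shape category;
\item the map $\Pi(\Shv(X)\times\YY)\to\Pi(X)\times\Pi(\YY)$ is an equivalence for every connected $\infty$-topos $\YY$;
\item for every map $X\to Q$ to a compact polyhedron, the double mapping cylinder of $Q\leftarrow X\to Q$ is an FANR.
\end{enumerate}
\end{introthm}

These conditions do not force $X$ to be an FANR (Example~\ref{ex:acyclic}). Hence Theorem~\ref{thm:B} also gives positive cases beyond the theorems of Kodama and Lehner. As in Kodama's question, we assume movability, and we make no claim about non-movable compacta.

Without metrisability, the second question has a negative answer too.

\begin{introthm}\label{thm:C}
There are one-dimensional compact Hausdorff spaces $X$ and $X'$ of the same shape, and a two-dimensional polyhedron $P$, such that $X\times P$ and $X'\times P$ have different shapes. The spaces $X$ and $X'$ have different strong shapes.
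\end{introthm}

We know of no earlier pair of compact Hausdorff spaces that have the same shape and different strong shapes.

\subsection*{Outline of contents}
Chapter~\ref{sec:recollection} fixes notation and records the base change formula. In Chapter~\ref{sec:movable} we prove Theorems~\ref{thm:A} and~\ref{thm:B}. Movability provides self-maps $\nu_k$ of the function space $\Map(X,K)$ that factor through finite stages. If they eventually fix all loops, a connected family of maps can be pushed into a single stage, and the K\"unneth formula follows. Otherwise, we record the effect of $\nu_k$ on the $k$-th loop of a family indexed by $R$. The resulting sequence is well defined up to finitely many terms. We turn it into a non-trivial shape morphism that is invisible to both projections.

In Chapter~\ref{sec:nonmetrisable} we prove Theorem~\ref{thm:C}. The two spaces are obtained by adding a circle to the same zero-dimensional space. They differ by a torsor that is trivial on all compact subsets of that space, and which becomes visible in families over $P$.

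\section{Recollection of shape theory}\label{sec:recollection}

\subsection{Ordinary and strong shape}
We write $\Spc$ for the $\infty$-category of $\infty$-groupoids and identify its homotopy category with that of CW complexes. For a topological space $Y$, let $[Y,K]$ be the set of homotopy classes of maps to a CW complex $K$.

A \emph{shape morphism} $Z\to Y$ is a natural transformation $[Y,-]\to[Z,-]$. We denote the set of these by $\Shape(Z,Y)$. The \v{C}ech system of $Y$ is a cofiltered system of polyhedra $P_\lambda$ in the homotopy category with $[Y,-]=\colim_\lambda[P_\lambda,-]$, so that $\Shape(Z,Y)=\lim_\lambda[Z,P_\lambda]$. We refer to~\cite{MS} for these facts.

\begin{lemma}\label{lem:coproduct}
A shape morphism $Z\to\coprod_{i\in I}W_i$ amounts to a partition of $Z$ into open subsets $Z_i$ together with shape morphisms $Z_i\to W_i$.
\end{lemma}
\begin{proof}
Such data clearly define a shape morphism. Conversely, evaluating a shape morphism on $\coprod W_i\to I$ gives a partition. A map $W_i\to K$ extends to $\coprod W_i\to K\sqcup\ast$ by collapsing the other summands. By naturality, the resulting map $Z\to K\sqcup\ast$ carries exactly $Z_i$ into $K$. This defines $Z_i\to W_i$. The constructions are mutually inverse, since every map $\coprod W_i\to K$ factors through $\coprod_I K$, and the $i$-th piece can be read off by collapsing the other summands.
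\end{proof}

For an $\infty$-topos $\YY$ and $K\in\Spc$, let $\Gamma(\YY;K)$ be the global sections of the constant sheaf $K$. The left exact functor $\Gamma(\YY;-)$ is corepresented by the \emph{shape} $\Pi(\YY)\in\Pro(\Spc)$. We call $\YY$ \emph{connected} if $T\to\Gamma(\YY;T)$ is a bijection for every set $T$. In that case, any system representing $\Pi(\YY)$ has a distinguished component in each term, and by left exactness these components again represent $\Pi(\YY)$.

For a paracompact Hausdorff space $Y$ we abbreviate $\Gamma(\Shv(Y);K)$ and $\Pi(\Shv(Y))$ to $\Gamma(Y;K)$ and $\Pi(Y)$. These are homotopy invariant, the shape of a CW complex is its homotopy type, and $\pi_0\Gamma(Y;K)=[Y,K]$; see~\cite[\S~7.1]{HTT} and~\cite{Leh}. By a \emph{strong shape morphism} $Z\to Y$ between such spaces we mean a homotopy class of maps $\Pi(Z)\to\Pi(Y)$, following~\cite[\S~7.1.6]{HTT}. Applying $\pi_0$ to $\Gamma(Y;-)\to\Gamma(Z;-)$ gives its underlying shape morphism.

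If $X=\lim_i X_i$ is a cofiltered limit of compact Hausdorff spaces, then
\begin{equation}\label{eq:continuity}
\Gamma(X;K)\simeq\colim_i\Gamma(X_i;K);
\end{equation}
see~\cite[Proposition~2.11]{Hoy} and~\cite{Leh}. Every compactum is the limit of a sequence of compact polyhedra $X_n$, with bonding maps $p_{n,m}\colon X_m\to X_n$. It is \emph{movable} if for every $n$ there is an $m\geq n$ such that $p_{n,m}$ factors up to homotopy through $p_{n,l}$ for all $l\geq m$. For example, this holds if all bonding maps have sections.

\subsection{Base change for a compact factor}
An $\infty$-topos is \emph{compact} if its global sections functor preserves filtered colimits. The $\infty$-topos of sheaves on a compact Hausdorff space is an example~\cite[Corollary~7.3.4.12]{HTT}.

\begin{proposition}[cf.~\cite{Hoy,Leh}]\label{prop:basechange}
If $\XX$ is a compact $\infty$-topos and $\YY$ is any $\infty$-topos, there is a natural equivalence
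\[
\Gamma(\XX\times\YY;K)\simeq\Gamma(\YY;\Gamma(\XX;K)).
\]
\end{proposition}
\begin{proof}
By the main theorem of~\cite{MW}, the morphism $\XX\to\Spc$ is proper. Base change along $\YY\to\Spc$ identifies the direct image of $K$ along $\XX\times\YY\to\YY$ with the constant sheaf $\Gamma(\XX;K)$. Now take global sections.
\end{proof}

For compact Hausdorff $X$ one has $\Shv(X\times Y)\simeq\Shv(X)\times\Shv(Y)$~\cite[Proposition~7.3.1.11]{HTT}. For paracompact Hausdorff $Y$, we therefore obtain
\begin{equation}\label{eq:exponential}
[X\times Y,K]=[Y,\Gamma(X;K)].
\end{equation}
This formula holds for arbitrary $Y$ as well. Indeed, if $K$ is an ANR, then the function space $K^X$ is an ANR of homotopy type $\Gamma(X;K)$, and the exponential law applies.

\section{Movable factors}\label{sec:movable}

Throughout this chapter, $X=\lim_{n\geq1}X_n$ is a movable compactum. We consider the left exact functors
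\[
F_n=\Map(X_n,-),\qquad F=\Gamma(X;-)\simeq\colim_n F_n,
\]
with structure maps $\iota_n\colon F_n\to F$. We will show that each condition in Theorem~\ref{thm:B} is equivalent to a property of loops in $F(K)$.

\subsection{Retractions to finite stages}
After passing to a subsequence, we may choose maps $r_j\colon X_{j+1}\to X_{j+2}$ with $p_{j,j+2}r_j\simeq p_{j,j+1}$. The next lemma is a form of the classical fact that movable compacta are uniformly movable~\cite{MS}.

\begin{lemma}\label{lem:retraction}
For every $k$ there is a natural transformation $\sigma_k\colon F\to F_{k+1}$ such that $\sigma_k\iota_k$ is homotopic to the transition map $F_k\to F_{k+1}$.
\end{lemma}
\begin{proof}
For $j\geq k$, put $s_j=p_{j,j+1}r_{j-1}\cdots r_k\colon X_{k+1}\to X_j$. Then $s_k=p_{k,k+1}$ and $p_{j,j+1}s_{j+1}\simeq s_j$. A choice of such homotopies is a point of $\lim_j\Map(X_{k+1},X_j)$, hence a map $X_{k+1}\to\Pi(X)$. Let $\sigma_k$ be precomposition with this map.
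\end{proof}

We fix these transformations and homotopies, and we set $\nu_k=\iota_{k+1}\sigma_k\colon F\to F$. Thus $\nu_k$ comes with a homotopy $\nu_k\iota_k\simeq\iota_k$. For $y\in F_n(K)$ and $k\geq n$, this homotopy gives a path from $\nu_k\iota_ny$ to $\iota_ny$. So $\nu_k$ induces an endomorphism $\nu_{k,y}$ of the loop space of $F(K)$ at $\iota_ny$, naturally in $(K,y)$. By construction,
\begin{equation}\label{eq:fixed}
\nu_{k,y}\text{ fixes the image of }\pi_1(F_k(K),y)\to\pi_1(F(K),\iota_ny)\text{ pointwise.}
\end{equation}

\begin{definition}
We say that $X$ satisfies \emph{condition} (L) if for every $n$ there is an $m\geq n$ such that $\nu_{k,y}$ is the identity on $\pi_1(F(K),\iota_ny)$ for all $k\geq m$, all $K\in\Spc$ and all $y\in F_n(K)$.
\end{definition}

\begin{lemma}\label{lem:components}
Assume \textup{(L)}, and let $n$ and $m$ be as in the definition. For $k\geq m$, the map $\nu_k$ restricts to a self-equivalence of every component of $F(K)$ that meets the image of $F_n(K)$.
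\end{lemma}
\begin{proof}
Let $y\in F_n(K)$. The component of $\iota_ny$ is preserved by $\nu_k$, which acts as the identity on $\pi_1$. For $i\geq2$, the group $\pi_i(F(K),\iota_ny)$ is naturally a subgroup of the fundamental group of $F(K)^{S^{i-1}}$ at the constant map. Since $F$ and $F_n$ commute with $(-)^{S^{i-1}}$, condition (L) for $K^{S^{i-1}}$ shows that $\nu_k$ acts as the identity on $\pi_i$.
\end{proof}

\subsection{Double mapping cylinders}
We first express (L) in terms that involve no choices.

\begin{proposition}\label{prop:cylinders}
Condition \textup{(L)} is equivalent to condition \textup{(5)} of Theorem~\ref{thm:B}.
\end{proposition}
\begin{proof}
Up to homotopy, a map $X\to Q$ to a compact polyhedron factors through some $X_n$, and we may assume that it does so strictly. Its double mapping cylinder $D$ is then the limit of the double mapping cylinders $D_l$ of the maps $X_l\to Q$, for $l\geq n$. Each $D_l$ has the homotopy type of a compact polyhedron. By~\eqref{eq:continuity},
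\[
\Gamma(D_l;K)\simeq K^Q\times_{F_l(K)}K^Q,\qquad
\Gamma(D;K)\simeq K^Q\times_{F(K)}K^Q.
\]

Assume (L), and let $k$ be large. By Lemma~\ref{lem:retraction}, $\nu_k$ induces a natural endomorphism of $\Gamma(D;K)$ over $K^Q\times K^Q$ which factors naturally through $\Gamma(D_{k+1};K)$. Each fibre is the space of paths in $F(K)$ between two points coming from $F_n(K)$. By Lemma~\ref{lem:components}, the endomorphism is an equivalence on all fibres, hence an equivalence. Thus $\Pi(D)$ is a retract of $\Pi(D_{k+1})$, and $D$ is an FANR.

Conversely, assume (5) and apply it to the projection $X\to Q=X_n$. The identity of $D$ factors in the shape category through a polyhedron, and the morphism from $D$ to this polyhedron factors through some $D_m$. Therefore $[D_m,K]\to[D,K]$ is surjective for every $K$. Surjectivity on $\pi_0$ is stable under base change, so we may pass to the fibres over $(y,y)\in K^Q\times K^Q$. We find that $\pi_1(F_m(K),y)\to\pi_1(F(K),\iota_ny)$ is surjective for all $K$ and all $y\in F_n(K)$. Now (L) follows from~\eqref{eq:fixed}.
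\end{proof}

\subsection{The K\"unneth formula}
Under condition (L), the colimit $F=\colim F_n$ can be computed globally over any connected base.

\begin{proposition}\label{prop:global}
Assume \textup{(L)}. For every connected $P\in\Spc$ and every $K\in\Spc$, the canonical map
\[
c\colon F(K^P)\simeq\colim_n F_n(K)^P\longrightarrow F(K)^P
\]
is an equivalence.
\end{proposition}
\begin{proof}
Let $e_k$ be the composite
\[
F(K)^P\xrightarrow{\ \sigma_k^P\ }F_{k+1}(K)^P\simeq F_{k+1}(K^P)\xrightarrow{\ \iota_{k+1}\ }F(K^P).
\]
Then $ce_k\simeq\nu_k^P$. By naturality of $\sigma_k$, the composite $e_kc$ is the map $\nu_k$ for the object $K^P$.

As $P$ is connected, $F(K)^P$ is the disjoint union of the spaces $W^P$, where $W$ runs through the components of $F(K)$. For fixed $W$ and large $k$, Lemma~\ref{lem:components} shows that $ce_k$ is a self-equivalence of $W^P$. Hence $c$ is surjective on $\pi_0$. The same lemma shows that $e_kc$ is a self-equivalence of any given component of $F(K^P)$ for large $k$. Hence $c$ is injective on $\pi_0$.

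Finally, fix a component of $F(K^P)$ and the corresponding component of $F(K)^P$. For large $k$, the maps $c$ and $e_k$ go back and forth between them, and both composites are equivalences. So $c$ is an equivalence on this component.
\end{proof}

\begin{corollary}\label{cor:positive}
Condition \textup{(L)} implies conditions \textup{(1)} and \textup{(4)} of Theorem~\ref{thm:B}.
\end{corollary}
\begin{proof}
Let $\YY$ be connected, and represent $\Pi(\YY)$ by connected objects $P_\lambda$. Propositions~\ref{prop:basechange} and~\ref{prop:global} give
\[
\Gamma(\Shv(X)\times\YY;K)\simeq\colim_\lambda F(K)^{P_\lambda}\simeq\colim_{\lambda,n}\Map(X_n\times P_\lambda,K).
\]
This is (4).

For (1), let $Z$ be any space. If $P$ is a connected polyhedron, Proposition~\ref{prop:global} gives $[X\times P,-]=\colim_n[X_n\times P,-]$. Consequently,
\[
\Shape(Z,X\times P)=\lim_n[Z,X_n\times P]=\Shape(Z,X)\times[Z,P].
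\]
By Lemma~\ref{lem:coproduct}, the outer terms agree for disconnected polyhedra as well. The passage to general $Y$ is as in~\cite{Mar04}. If $(P_\lambda)$ is the \v{C}ech system of $Y$, then~\eqref{eq:exponential} gives $[X\times Y,-]=\colim_\lambda[X\times P_\lambda,-]$. Therefore
\[
\Shape(Z,X\times Y)=\lim_\lambda\Shape(Z,X\times P_\lambda)=\Shape(Z,X)\times\Shape(Z,Y).\qedhere
\]
\end{proof}

\subsection{A phantom morphism}
For the converse, we need a space that detects a sequence of loops up to finitely many terms. Put $R_n=\bigvee_{k\geq n}S^1$. We identify the homotopy type of $R$ with $R_1$.

\begin{construction}
Choose non-zero vectors $w_k\in\R^2$, for $k\geq1$, which converge to $0$ and have pairwise distinct directions. Let $\Theta_n\subset\R\times\R^2$ be the union of the ray $[0,\infty)\times\{0\}$ with the segments
\[
H_k=[0,k]\times\{w_k\},\qquad J_k=\{k\}\times[0,w_k]\qquad(k\geq n).
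\]
Each $\Theta_n$ is closed in $\R^3$ and is a deformation retract of $\Theta=\Theta_1$. Define $\theta_n\colon\Theta_n\to R_n$ by sending the ray and all $H_k$ to the base point and wrapping $J_k$ once around the $k$-th circle. This map is continuous because the $J_k$ form a locally finite family. It restricts to $\theta_{n+1}$ on $\Theta_{n+1}$.
\end{construction}

\begin{lemma}\label{lem:detect}
Let $W$ be a pointed CW complex and let $g\colon R_n\to W$ be given by loops $\delta_k$. If $g\theta_n$ is homotopic to a constant map, then $\delta_k=1$ in $\pi_1(W)$ for all but finitely many $k$.
\end{lemma}
\begin{proof}
The map $g\theta_n$ lifts to the universal cover of the base component of $W$. On the union of the ray and the $H_k$, the lift takes values in a discrete fibre, so it is locally constant there. Since $(0,w_k)\to(0,0)$, it has the same value on $H_k$ as on the ray for large $k$. For these $k$, the loop $\delta_k$ lifts to a loop.
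\end{proof}

\begin{construction}\label{constr:phi}
We construct a strong shape morphism $\Phi\colon X\times\Theta\to X\times R$. By Proposition~\ref{prop:basechange}, this amounts to a map $F(K)^R\to\Gamma(\Theta;F(K))$ that is natural in $K$. We omit $K$ from the notation.

Put $E_n=F_n\times_F F^R$, where $F^R\to F$ is evaluation at the base point. A point of $E_n$ consists of a point $y\in F_n$ and loops $\alpha_1,\alpha_2,\dots$ at $\iota_ny$. Since filtered colimits commute with pullbacks, $\colim_nE_n\simeq F^R$. The formula
\[
\delta_k(y,\alpha_1,\alpha_2,\dots)=\nu_{k,y}(\alpha_k)\cdot\alpha_k^{-1}
\]
defines a natural transformation $\delta_k\colon E_k\to F^{S^1}$ over $F$.

Now $F^{R_n}$ is the product over $F$ of copies of $F^{S^1}$ indexed by $k\geq n$. So the composites $E_n\to E_k\to F^{S^1}$ define a map $E_n\to F^{R_n}$. These maps are compatible with $E_n\to E_{n+1}$ and with restriction to $R_{n+1}$. We let $\Phi$ be given by
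\[
F^R\simeq\colim_nE_n\longrightarrow\colim_nF^{R_n}\xrightarrow{\ \theta_n^*\ }\colim_n\Gamma(\Theta_n;F)\simeq\Gamma(\Theta;F).
\]
Replacing every $\delta_k$ by the constant loop gives a second morphism $\Phi_0$. It is induced by the continuous map $X\times\Theta\to X\times\{0\}\subset X\times R$.
\end{construction}

\begin{proposition}\label{prop:phantom}
The strong shape morphisms $\Phi$ and $\Phi_0$ have the same projections to $X$ and to $R$. If their underlying shape morphisms agree, then \textup{(L)} holds.
\end{proposition}
\begin{proof}
The projection to $X$ corresponds to the inclusion of constant maps $F\to F^R$, which is the colimit of the maps $F_n\to E_n$ given by constant loops. On $F_k$, the transformation $\delta_k$ is homotopic over $F$ to the constant loop. Choosing one such homotopy for each $k$ and repeating Construction~\ref{constr:phi} identifies the two projections to $X$.

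Since $\Pi(R)$ is constant, a strong shape morphism to $R$ is determined by its homotopy class as a map to $R$. So it suffices to evaluate $\Phi$ and $\Phi_0$ on the point of $F(R)^R$ given by the projection $X\times R\to R$. This point lifts to $F_1(R)^R$. By~\eqref{eq:fixed}, all of its loops $\delta_k$ are null-homotopic, and the two values agree.

Now suppose that (L) fails. Then there are an index $n$ and an infinite set $I$ of integers $k\geq n$ such that for each $k\in I$ we can find
\[
K_k\in\Spc,\qquad y_k\in F_n(K_k),\qquad\beta_k\in\pi_1(F(K_k),\iota_ny_k)
\]
with $\nu_{k,y_k}(\beta_k)\neq\beta_k$. Let $K=\prod_{k\in I}K_k$. As each $F_l$ preserves all products, the $y_k$ define a point $y\in F_n(K)$.

Each $\beta_k$ comes from a loop at $y_k$ in $F_l(K_k)$, for some $l$ depending on $k$. Taking constant loops in the other factors of $F_l(K)$, we obtain a loop $\alpha_k$ at $\iota_ny$ in $F(K)$ that projects to $\beta_k$. For $k\notin I$, let $\alpha_k$ be constant. This defines a point of $E_n(K)$, and by naturality its loop $\delta_k$ is non-trivial for every $k\in I$. By Lemma~\ref{lem:detect}, the value of $\Phi$ on this point is not the class of a constant map in $[\Theta,F(K)]$. The value of $\Phi_0$ is such a class. Hence the two shape morphisms differ.
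\end{proof}

\subsection{The proof of Theorems~\ref{thm:A} and~\ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:cylinders}, (5) is equivalent to (L). By Corollary~\ref{cor:positive}, (L) implies (1) and (4). Clearly (1) implies (2), and (4) implies (3) by taking $\YY=\Shv(R)$. Under either (2) or (3), the morphisms $\Phi$ and $\Phi_0$ agree in the shape category because their projections agree. Then (L) holds by Proposition~\ref{prop:phantom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $X\times R$ is a product in either category. Condition (5), with $Q$ a point, says that the unreduced suspension of $X$ is an FANR. Its \v{C}ech cohomology is then a retract of the cohomology of a compact polyhedron, so $\bigoplus_q\check H^q(X;\Z)$ is finitely generated. This contradicts the hypothesis.

The Hawaiian earring is the limit of finite wedges of circles along retractions. It is therefore movable, and its first \v{C}ech cohomology is free of infinite rank.
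\end{proof}

Theorem~\ref{thm:A} applies equally to the infinite torus, the Cantor set and a convergent sequence with its limit. In every case, the space $X\times\Theta$ that witnesses the failure is locally compact, separable and metrisable.

\begin{example}\label{ex:acyclic}
Let $A$ be a compact polyhedron that is acyclic and not contractible, such as the Poincar\'e homology sphere with an open ball removed. The continuum $X=A^{\mathbb N}=\lim_nA^n$ is movable.

It satisfies (5). Indeed, for $l\geq n$ the double mapping cylinder of $A^l\to A^n$ is the product of $A^n$ with the suspension of $A^{l-n}$. This suspension is simply connected and acyclic, hence contractible. For any map $A^n\to Q$, it follows that the map of homotopy pushouts
\[
Q\sqcup_{A^l}Q\simeq Q\sqcup_{A^n}\bigl(A^n\sqcup_{A^l}A^n\bigr)\sqcup_{A^n}Q\longrightarrow Q\sqcup_{A^n}Q
\]
is an equivalence. So the double mapping cylinder of $X\to A^n\to Q$ has the shape of a compact polyhedron.

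However, $X$ is not an FANR. Otherwise there would be an $m$ such that every map from $X$ to a polyhedron factors up to homotopy through $X\to A^m$. Apply this to the $(m+1)$-st projection and restrict to the $(m+1)$-st factor. This would make the identity of $A$ null-homotopic.
\end{example}

\section{Non-metrisable factors}\label{sec:nonmetrisable}

In this chapter, $H^*$ denotes sheaf cohomology and $C(B;A)$ denotes the group of locally constant functions $B\to A$. On paracompact Hausdorff spaces, cohomology is represented by Eilenberg--MacLane spaces. So shape morphisms act on it, compatibly with cup products and with changes of coefficients.

\subsection{Adding a circle at infinity}
We need a zero-dimensional space with an essential map to the circle. We use a space of Mr\'owka type; compare~\cite{Ter}, where such spaces are shown to admit positive covering dimension.

\begin{lemma}\label{lem:U}
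There are a Hausdorff space $U$ with a basis of compact open sets and a continuous map $t\colon U\to S^1$ such that the $\Z$-torsor $t^*\R$ has infinite order in $H^1(U;\Z)$.
\end{lemma}
\begin{proof}
Let $D\subset S^1\times[0,1]$ be countable and dense. There are continuum many functions $D\to\R$ that lift the projection $D\to S^1$. Enumerate them as $\ell_r$, for $r\in[0,1]$.

For each $r$ there is a sequence of distinct points of $D$ which converges to a point $(z_r,r)$ and along which $\ell_r$ does not converge. Otherwise, the punctured limit of $\ell_r$ would exist at every point of $S^1\times\{r\}$, and these limits would form a continuous section of $\R\to S^1$. Let $A_r$ be the set of terms of such a sequence. The limits are distinct, so the sets $A_r$ have pairwise finite intersections.

Let $U=D\sqcup[0,1]$ as a set. Declare the points of $D$ to be isolated. As basic neighbourhoods of $r$, take the unions of $\{r\}$ with a cofinite subset of $A_r$. This gives a Hausdorff space with a basis of compact open sets. Let $t$ be the projection on $D$, and put $t(r)=z_r$. Then $t$ is continuous. Any lift of $t$ to $\R$ restricts to some $\ell_r$ and is therefore discontinuous at $r$. So $t^*\R$ is non-trivial.

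Finally, $C(U;\Z)\to C(U;\Z/n)$ is surjective for all $n\geq1$, so $H^1(U;\Z)$ is torsion-free.
\end{proof}

\begin{construction}
Let $B=U\cup\{\infty\}$ be the one-point compactification, which is a Stone space. Define closed subspaces of $B\times S^1$ by
\[
X=\{(b,t(b))\mid b\in U\}\cup(\{\infty\}\times S^1),\qquad
X'=(U\times\{1\})\cup(\{\infty\}\times S^1).
\]
Both are one-dimensional compact Hausdorff spaces that contain $U$ as an open subspace.
\end{construction}

\begin{lemma}\label{lem:sameshape}
The spaces $X$ and $X'$ have the same shape. For either of them and any abelian group $A$, we have $H^0(-;A)=C(B;A)$, and the projection to $S^1$ induces an isomorphism $A\cong H^1(-;A)$. The ring $C(B;\Z)$ acts on the latter group by evaluation at $\infty$.
\end{lemma}
\begin{proof}
For a compact open $V\subset U$, let $N_V$ be the union of the graph of $t|_V$ with $(B\setminus V)\times S^1$. Then $X=\bigcap_VN_V$ and $N_V\cong V\sqcup\bigl((B\setminus V)\times S^1\bigr)$. For $V\subset V'$, the inclusion $N_{V'}\to N_V$ depends on $t$ only through the map $b\mapsto(b,t(b))$ on the clopen subset $V'\setminus V$. Every map from a Stone space to $S^1$ lifts to $\R$, so this map is homotopic to $b\mapsto(b,1)$.

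The inverse systems for $X$ and $X'$ therefore agree in the homotopy category. By~\eqref{eq:continuity}, we get $[X,-]\cong\colim_V[N_V,-]\cong[X',-]$. The remaining claims follow by passing to the colimit in $H^0(N_V;A)=C(B;A)$ and $H^1(N_V;A)=C(B\setminus V;A)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:C}}
Choose a cover $(V_i)_{i\in I}$ of $U$ by compact open sets. Let $E$ be the $\Z/2$-vector space with basis $(e_i)_{i\in I}$, and let $P$ be a connected two-dimensional polyhedron with fundamental group $E$.

For a discrete group $G$, the space $\Gamma(X;K(G,1))$ is the groupoid of $G$-torsors on $X$. By~\eqref{eq:exponential}, an element of $[X\times P,K(G,1)]$ is thus an isomorphism class of $G$-torsors on $X$ equipped with an action of $E$ by automorphisms. For abelian coefficients this gives
\begin{equation}\label{eq:H1}
H^1(X\times P;A)=H^1(X;A)\oplus\Hom(E,C(B;A)),
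\end{equation}
naturally in $A$ and as modules over $H^0(X\times P;\Z)=C(B;\Z)$. The same statements hold for $X'$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By~\eqref{eq:exponential}, the shape of $X\times P$ depends only on $P$ and the strong shape of $X$. In view of Lemma~\ref{lem:sameshape}, it therefore suffices to rule out an isomorphism $\Psi\colon X'\times P\to X\times P$ in the shape category. Suppose that one exists.

\smallskip\noindent\emph{Step 1: the induced homeomorphism of $B$.}
By Stone duality, $\Psi$ acts on $H^0(-;\Z)$ through a homeomorphism $h$ of $B$. As $E$ is a torsion group, \eqref{eq:H1} shows that $H^1(-;\Z)=\Z$ for both products. The annihilator of this module is the ideal of functions vanishing at $\infty$. Hence $h(\infty)=\infty$ and $h(U)=U$.

\smallskip\noindent\emph{Step 2: a family of torsors.}
Let $G=\langle s\rangle\ast\langle u\rangle=\Z/2\ast\Z$. Let $T'$ be the right $G$-torsor on $X'$ that is trivialised over $B\times\{1\}$ and has holonomy $u$ around the circle. Let $e_i$ act on $T'$ by left multiplication with $s$ over the clopen set $V_i$, and by the identity elsewhere. These involutions commute, so they define an action of $E$. Under $\Psi$, it corresponds to a $G$-torsor $T$ on $X$ with an action of $E$.

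The projections $G\to\Z$ and $G\to\Z/2$ turn $T$ into classes $\tau\in H^1(X\times P;\Z)$ and $a\in H^1(X\times P;\Z/2)$. We have $\tau\neq0$, since this is true of the corresponding class for $T'$. Using~\eqref{eq:H1}, write $a=(a_\infty,(a_i)_{i\in I})$, where $a_i\in C(B;\Z/2)$ is the value on $e_i$.

\smallskip\noindent\emph{Step 3: for every $b\in U$ there is an $i$ with $a_i(b)\neq0$.}
Choose $j$ with $h^{-1}(b)\in V_j$. Compose $\Psi$ with the loop $e_j$ in $\{h^{-1}(b)\}\times P\subset X'\times P$. This gives a shape morphism $\gamma\colon S^1\to X\times P$ such that $\gamma^*a\neq0$ and $\gamma^*f=f(b)$ for all $f\in C(B;\Z)$. The class $a_\infty$ is killed by any $f$ with $f(\infty)=0$ and $f(b)=1$, so $\gamma^*a_\infty=0$.

Consider the class $\tilde a\in H^1(X\times P;E)$ given by the homomorphism $e_i\mapsto a_ie_i$. The sum of coordinates $E\to\Z/2$ carries it to $a-a_\infty$. Hence $\gamma^*\tilde a$ is a non-zero element of $H^1(S^1;E)=E$, and some coordinate $e_i^*\colon E\to\Z/2$ does not vanish on it. This coordinate carries $\tilde a$ to $a_i\cdot e_i^*$, where we regard $e_i^*$ as a class pulled back from $P$. So $a_i(b)\cdot\gamma^*e_i^*\neq0$, and the claim follows.

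\smallskip\noindent\emph{Step 4: reduction of the structure group.}
Let $b\in U$ and $q\in T_b$. Define a homomorphism $\rho_q\colon E\to G$ by $e\cdot q=q\rho_q(e)$. It is non-trivial by Step~3, and $\rho_{qg}=g^{-1}\rho_qg$. In the free product $G$, every element of order two is conjugate to $s$, and the centraliser of $s$ is $\langle s\rangle$. As $E$ is abelian of exponent two, the image of $\rho_q$ is a conjugate of $\langle s\rangle$. It follows that
\[
O_b=\{q\in T_b\mid\rho_q(E)=\langle s\rangle\}
\]
is a single $\langle s\rangle$-orbit.

Over the open set where $a_i\neq0$, the union of the $O_b$ is the subsheaf of $T$ defined by $e_i\cdot q=qs$. These open sets cover $U$ by Step~3. Thus the $O_b$ reduce the structure group of $T|_U$ to $\langle s\rangle$, and the associated $\Z$-torsor is trivial on $U$.

On the other hand, the class of this $\Z$-torsor on $X$ is the non-zero element $\tau$ of $H^1(X\times P;\Z)=H^1(X;\Z)$. By Lemma~\ref{lem:sameshape}, its restriction to $U$ is $n$ times the class of $t^*\R$, for some $n\neq0$. This contradicts Lemma~\ref{lem:U}.
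\end{proof}

\begin{thebibliography}{Mar00}

\bibitem[DM05]{DM} J.~Dydak and S.~Marde\v{s}i\'c, \emph{A counterexample concerning products in the shape category}, Fund. Math. \textbf{186} (2005).

\bibitem[Hoy18]{Hoy} M.~Hoyois, \emph{Higher Galois theory}, J. Pure Appl. Algebra \textbf{222} (2018).

\bibitem[Kee75]{Kee} J.~Keesling, \emph{Products in the shape category and some applications}, Symposia Mathematica XVI, Academic Press, 1975.

\bibitem[Kod77]{Kod77} Y.~Kodama, \emph{On product of shape and a question of Sher}, Pacific J. Math. \textbf{72} (1977).

\bibitem[Kod78]{Kod78} Y.~Kodama, \emph{On shape of product spaces}, General Topology Appl. \textbf{8} (1978).

\bibitem[Leh26]{Leh} G.~Lehner, \emph{Shape theory of $\infty$-topoi: inverse limits, products, and (co)homology}, arXiv:2608.17525.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

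\bibitem[Mar00]{Mar00} S.~Marde\v{s}i\'c, \emph{Strong shape and homology}, Springer, 2000.

\bibitem[Mar04]{Mar04} S.~Marde\v{s}i\'c, \emph{Products of compacta with polyhedra and topological spaces in the shape category}, Mediterr. J. Math. \textbf{1} (2004).

\bibitem[Mar09]{Mar09} S.~Marde\v{s}i\'c, \em
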